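\documentclass[11pt,english]{amsart}

\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\usepackage{hyperref}

\begin{document}

\title[Optimal growth for weighted Taylor shifts]{Growth of hypercyclic functions: a short proof of the optimal rates for weighted Taylor shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mouze and Munnier determined the least possible $L^p$-growth of hypercyclic functions for weighted Taylor shifts, along a scale of upper densities that joins $\mathcal{U}$-frequent hypercyclicity to hypercyclicity. We give a short self-contained proof of their theorem. One application of Baire's theorem produces the extremal functions for all values of the parameters, the critical exponent included, and no multiplier estimate is needed.
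\end{abstract}
\maketitle

\section{Introduction}
Let $T$ be a continuous linear operator on a Fr\'echet space. Given a vector $x$ and a set $U$, put $\mathcal{N}(x,U)=\{n\in\mathbb{N}:T^nx\in U\}$, where $\mathbb{N}=\{1,2,\dots\}$. One calls $x$ \textit{hypercyclic}, \textit{$\mathcal{U}$-frequently hypercyclic} \cite{Shk} or \textit{frequently hypercyclic} \cite{BG} when, for each non-empty open set $U$, the set $\mathcal{N}(x,U)$ is respectively infinite, of positive upper density or of positive lower density. The first two notions are the endpoints of a scale. For $0\leq\gamma\leq1$ and $E\subset\mathbb{N}$, put
$$\beta_n=e^{n^{\gamma}},\qquad \sigma_N=\sum_{n=1}^N\beta_n,\qquad d_N(E)=\frac{1}{\sigma_N}\sum_{n\in E,\ n\leq N}\beta_n,\qquad \overline{d}_{\beta^{\gamma}}(E)=\limsup_{N\rightarrow\infty}d_N(E).$$
The vector $x$ is \textit{$\mathcal{U}_{\beta^{\gamma}}$-frequently hypercyclic} if $\overline{d}_{\beta^{\gamma}}(\mathcal{N}(x,U))>0$ for each non-empty open set $U$. This is $\mathcal{U}$-frequent hypercyclicity when $\gamma=0$. It is hypercyclicity when $\gamma=1$, because then $\beta_N/\sigma_N\geq1-1/e$.

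We work in the space $H(\mathbb{D})$ of analytic functions on the unit disc, with the topology of locally uniform convergence. For $\alpha\in\mathbb{R}$, the weighted Taylor shift $T_{\alpha}$ is the backward shift with weights $(1+1/n)^{\alpha}$. Its iterates act on $f=\sum_{k\geq0}a_kz^k$ by
\begin{equation}\label{iterates}
T_{\alpha}^nf(z)=\sum_{j\geq0}\left(\frac{n+j+1}{j+1}\right)^{\alpha}a_{n+j}z^j.
\end{equation}
For $1\leq p\leq\infty$, let $\Vert\cdot\Vert_p$ be the $L^p$-norm for normalized arc length on the unit circle. Growth is measured by the means $M_p(f,r)=\Vert f(r\,\cdot)\Vert_p$, which are non-decreasing in $r\in(0,1)$. With $q$ the exponent conjugate to $p$, we set
$$t=\max(2,q)\in[2,\infty]\qquad\hbox{and}\qquad\alpha_c=\frac{1-\gamma}{t}.$$
Thus $\alpha_c=0$ exactly when $p=1$ or $\gamma=1$. Mouze and Munnier found the optimal growth of frequently hypercyclic functions for $T_\alpha$ in \cite{MM1,MM2}, up to some limiting cases. In \cite{MM} they treated the whole scale above and showed that $\alpha_c$ is its \textit{critical exponent}. Their results can be gathered in one statement.

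\begin{theorem}{\rm\textbf{(\cite[Theorems 2.2, 3.3, 3.4, 4.5, 4.10, 4.12 and 5.11]{MM})}}\label{main}
Let $0\leq\gamma\leq1$, $1\leq p\leq\infty$ and $\alpha\in\mathbb{R}$. Denote by $\mathcal{H}$ the set of $\mathcal{U}_{\beta^{\gamma}}$-frequently hypercyclic functions for $T_{\alpha}$.
\begin{enumerate}[\rm(I)]
\item Suppose that $\alpha<\alpha_c$ and $\alpha_c>0$. Then every $f\in\mathcal{H}$ satisfies
$$\limsup_{r\rightarrow1^-}\,(1-r)^{\alpha_c-\alpha}M_p(f,r)>0,$$
and some $f\in\mathcal{H}$ satisfies $M_p(f,r)\leq(1-r)^{\alpha-\alpha_c}$ for all $0<r<1$.
\item Suppose that $\alpha=\alpha_c$, or that $\alpha<\alpha_c=0$. Then every $f\in\mathcal{H}$ satisfies
$$\limsup_{r\rightarrow1^-}\,(1-r)^{\alpha_c-\alpha}M_p(f,r)=+\infty.$$
Given any $\varphi:[0,1)\rightarrow[1,\infty)$ with $\varphi(r)\rightarrow\infty$ as $r\rightarrow1^-$, some $f\in\mathcal{H}$ satisfies $M_p(f,r)\leq\varphi(r)(1-r)^{\alpha-\alpha_c}$ for all $0<r<1$.
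\item Suppose that $\alpha>\alpha_c$. Then every $f\in\mathcal{H}$ satisfies $\limsup_{r\rightarrow1^-}M_p(f,r)>0$, and some $f\in\mathcal{H}$ satisfies $M_p(f,r)\leq1$ for all $0<r<1$.
\end{enumerate}
\end{theorem}

The normalization $\varphi\geq1$ costs nothing, since $\max(1,\varphi)=\varphi$ near $1$. For $p=1$, $\gamma<1$ and $\alpha<0$, assertion (II) is slightly stronger than its counterpart in \cite{MM}, where $\varphi$ is an iterated logarithm.

Most of the work in \cite{MM} goes into the existence statements, which are obtained case by case. The Universality Criterion is used for $\gamma=1$. Away from the critical exponent, the cases $\gamma=0$ and $p=1$ rely on the functions built in \cite{MM2}. The remaining non-critical cases use an explicit series of polynomial blocks, modelled on the construction of Drasin and Saksman \cite{DS} for the differentiation operator. This series is controlled by the Marcinkiewicz multiplier theorem, a fractional Bernstein inequality and several lemmas of \cite{MM2}. The critical exponent calls for two more constructions and an asymptotic formula for gap series. Mouze \cite{Mou} later proved an analogous theorem for entire functions, again by the method of \cite{DS}. Random series have also been used in this subject \cite{AGE,MM1}, but they yield frequently hypercyclic functions, which are subject to the lower bounds for $\gamma=0$.

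Our proof rests on two observations.
\begin{enumerate}[\textbullet]
\item \textit{The weights can be frozen.} On a block of indices $N\leq k<(1+\eta)N$, the factor $(k+1)^{-\alpha}$ may be replaced by the constant $N^{-\alpha}$. The orbit then misses its target by $O(\eta)$, which is harmless because $\eta$ may depend on the open set to be visited. The block becomes a plain product of polynomials, so there is no multiplier to estimate.
\item \textit{The blocks need not be summed.} The functions obeying the desired growth bound form a closed subset of $H(\mathbb{D})$, and Baire's theorem can be applied in this subset. It is then enough to add one block to one polynomial. Neither the growth of a series nor the interaction between different blocks has to be studied, and the critical exponent needs no construction of its own.
\end{enumerate}
As a by-product, the extremal functions are generic among the functions with the same growth bound (Theorem \ref{generic}).

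The other ingredients are known. Blocks of the shape $z^NK(z^m)Q(z)$, with $K$ a Rudin--Shapiro or de la Vall\'ee Poussin polynomial and $m$ large, come from \cite{DS}. Category arguments were applied to growth problems by Grosse-Erdmann \cite{GE}, and to upper densities by Bayart and Ruzsa \cite{BR} and by Bonilla and Grosse-Erdmann \cite[Section 3]{BGE}, whose argument is the last step of our proof. A closed ball with the locally uniform topology is the usual setting for bounded universal functions, which go back to Heins \cite{Hei}. The lower bounds use the Hausdorff--Young inequality, as in \cite{BBG,MM}; we apply it to a single window of coefficients, as in \cite[Section 4]{DS}. Apart from this inequality and Baire's theorem, everything we need is proved below.

Section \ref{sectionlower} contains the lower bounds of Theorem \ref{main}, and Section \ref{sectionupper} the existence statements. The parameters $\gamma$, $p$ and $\alpha$ are fixed from now on. The symbol $\gtrsim$ denotes an inequality up to a positive factor independent of $n$ and $N$.

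\section{Growth of $\mathcal{U}_{\beta^{\gamma}}$-frequently hypercyclic functions}\label{sectionlower}

The following standard estimate says that $d_N$ essentially sees the last $N^{1-\gamma}$ integers up to $N$.

\begin{lemma}\label{weights}
There is $C>0$, depending only on $\gamma$, such that for all $N\geq1$
$$e^{-1}N^{1-\gamma}\leq\frac{\sigma_N}{\beta_N}\leq CN^{1-\gamma}.$$
\end{lemma}

\begin{proof}
For $\gamma=0$ the quotient equals $N$. Let $\gamma>0$ and $L=N^{1-\gamma}\in[1,N]$. On $[0,1]$ we have $\gamma(1-x)\leq1-x^{\gamma}\leq1-x$. Taking $x=1-j/N$ gives
$$e^{-j/L}\leq\beta_{N-j}/\beta_N\leq e^{-\gamma j/L}\qquad(0\leq j<N).$$
Summing the first inequality over $0\leq j<L$ and the second over all $j$, we find $L/e\leq\sigma_N/\beta_N\leq1+L/\gamma\leq 2L/\gamma$.
\end{proof}

\begin{theorem}\label{lower}
Every $f\in\mathcal{H}$ satisfies the lower bounds of Theorem \ref{main}.
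\end{theorem}

\begin{proof}
In case (III) it suffices to note that $f\neq0$ and that $M_p(f,\cdot)$ is non-decreasing. So let $\alpha\leq\alpha_c$. Write $f=\sum a_nz^n$ and $r_N=N/(N+1)$, so that $r_N^n\geq1/e$ for $n\leq N$.

\smallskip
\noindent\textbf{Case $\alpha_c=0$.} By Cauchy's estimate,
$$\vert T_{\alpha}^Nf(0)\vert=(N+1)^{\alpha}\vert a_N\vert\leq e\,(1-r_N)^{-\alpha}M_p(f,r_N).$$
The left-hand side is unbounded since the orbit of $f$ is dense. This is the bound in (II).

\smallskip
\noindent\textbf{Case $\alpha_c>0$.} Now $t<\infty$. The Hausdorff--Young inequality (for $p\leq2$) or Parseval's identity together with $M_2\leq M_p$ (for $p\geq2$) gives
\begin{equation}\label{HY}
\sum_{n\geq0}\vert a_n\vert^tr^{nt}\leq M_p(f,r)^t.
\end{equation}
The set $E=\{n\in\mathbb{N}:\vert T_{\alpha}^nf(0)\vert>1\}$ records the visits to a non-empty open set. Hence there is $\varepsilon>0$ such that $d_N(E)>2\varepsilon$ for infinitely many $N$. As $(\beta_n)$ is non-decreasing, the integers $n\leq\varepsilon N$ contribute at most $\varepsilon$ to $d_N(E)$. For these $N$, Lemma \ref{weights} therefore yields
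$$\#\big(E\cap(\varepsilon N,N]\big)\geq\varepsilon\sigma_N/\beta_N\gtrsim N^{1-\gamma}.$$
Each $n$ counted here satisfies $\vert a_n\vert>(n+1)^{-\alpha}\gtrsim N^{-\alpha}$. Thus
$$\sum_{\varepsilon N<n\leq N}\vert a_n\vert^t\gtrsim N^{1-\gamma-\alpha t}=N^{(\alpha_c-\alpha)t}\quad\hbox{for infinitely many }N.$$
If $\alpha<\alpha_c$, we take $r=r_N$ in (\ref{HY}) and obtain the bound in (I). If $\alpha=\alpha_c$, the series $\sum\vert a_n\vert^t$ fails Cauchy's criterion and so diverges. Letting $r\rightarrow1^-$ in (\ref{HY}) gives the bound in (II).
\end{proof}

\section{Optimal growth: a Baire category proof}\label{sectionupper}

\subsection{Polynomial blocks}
We first need polynomials of small norm with many coefficients equal to $1$. The next lemma is a variant of \cite[Lemma 2.1]{DS}, and both constructions in its proof are classical.

\begin{lemma}\label{kernel}
For every integer $\ell\geq1$ there is a polynomial $K=\sum_{0\leq i<4\ell}\kappa_iz^i$ such that $\vert\kappa_i\vert\leq1$ for all $i$, at least $\ell$ of the $\kappa_i$ equal $1$, and $\Vert K\Vert_p\leq3\ell^{1/t}$.
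\end{lemma}

\begin{proof}
For $p\leq2$, take the de la Vall\'ee Poussin polynomial
$$K=\ell^{-1}(1+z+\dots+z^{\ell-1})(1+z+\dots+z^{2\ell-1}).$$
Its coefficients lie in $[0,1]$, and $\kappa_i=1$ for $\ell\leq i<2\ell$. We have $\Vert K\Vert_{\infty}\leq2\ell$ and, by the Cauchy--Schwarz inequality, $\Vert K\Vert_1\leq\sqrt2$. Hence $\Vert K\Vert_p\leq\Vert K\Vert_1^{1/p}\Vert K\Vert_{\infty}^{1/q}\leq2\ell^{1/q}$.

For $p>2$, use the Rudin--Shapiro polynomials \cite{Rud}, given by $R_0=S_0=1$ and
$$R_{k+1}=R_k+z^{2^k}S_k,\qquad S_{k+1}=R_k-z^{2^k}S_k.$$
They have degree $2^k-1$ and coefficients $\pm1$, and the parallelogram law gives $\vert R_k\vert^2+\vert S_k\vert^2=2^{k+1}$ on the unit circle. Choose $k$ with $2\ell\leq2^k<4\ell$, and let $K$ be one of $\pm R_k$ having at least $\ell$ coefficients equal to $1$. Then $\Vert K\Vert_p\leq\Vert K\Vert_{\infty}\leq\sqrt{8\ell}$.
\end{proof}

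\begin{proposition}\label{block}
Let $U\subset H(\mathbb{D})$ be a non-empty open set and let $\varepsilon>0$. There are constants $c,A>0$, with $A\leq\varepsilon$ if $\alpha_c>0$, and polynomials $B_N$ tending to $0$ in $H(\mathbb{D})$, such that for all large $N$:
\begin{enumerate}[\rm(a)]
\item $M_p(B_N,r)\leq AN^{\alpha_c-\alpha}r^N$ for all $0<r<1$;
\item $d_{N'}(\{n\geq N:T_{\alpha}^nB_N\in U\})\geq c$ for some $N'\geq N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a non-zero polynomial $P=\sum_j(j+1)^{-\alpha}b_jz^j$ and numbers $0<\rho<1$, $\delta>0$ such that $U$ contains every $h\in H(\mathbb{D})$ with $\sup_{\vert z\vert\leq\rho}\vert h-P\vert<\delta$. Put $Q=\sum_jb_jz^j$ and $b=\sum_j\vert b_j\vert$. Let $m>\max(8,\deg Q)$ be an integer, to be fixed below in terms of $U$ and $\varepsilon$. For $N\geq m^2$, set
$$\ell=\left\lceil N^{1-\gamma}/m^2\right\rceil,\qquad N'=N+4m\ell,\qquad B_N(z)=N^{-\alpha}z^NK(z^m)Q(z),$$
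where $K$ is given by Lemma \ref{kernel} for this $\ell$. Since $\ell\leq2\max(1,N^{1-\gamma}/m^2)$, we have
\begin{equation}\label{sizes}
\ell\leq2N^{1-\gamma}\qquad\hbox{and}\qquad N'\leq(1+8/m)N\leq2N.
\end{equation}
Write $B_N=N^{-\alpha}\sum_ku_kz^k$. As $\deg Q<m$,
$$u_{N+im+j}=\kappa_ib_j\qquad(0\leq i<4\ell,\ 0\leq j<m),$$
and $u_k=0$ unless $N\leq k<N'$. In particular $\vert u_k\vert\leq b$, so $B_N\rightarrow0$ in $H(\mathbb{D})$.

\smallskip
\noindent\textit{Growth.} By Lemma \ref{kernel},
$$M_p(B_N,r)\leq bN^{-\alpha}r^N\Vert K\Vert_p\leq3b\,\ell^{1/t}N^{-\alpha}r^N.$$
By (\ref{sizes}), assertion (a) always holds with $A=6b$. If $\alpha_c>0$, then $\gamma<1$ and $t<\infty$. In that case $\ell\leq2N^{1-\gamma}/m^2$ for large $N$, so (a) holds with $A=6b\,m^{-2/t}$, and $A\leq\varepsilon$ once $m$ is large.

\smallskip
\noindent\textit{Visits to $U$.} Let $n=N+im$ with $\kappa_i=1$, so that $u_{n+j}=b_j$ for $j<m$. By (\ref{iterates}),
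$$T_{\alpha}^nB_N(z)-P(z)=\sum_{j\geq0}\left[\left(\frac{n+j+1}{N}\right)^{\alpha}u_{n+j}-b_j\right]\frac{z^j}{(j+1)^{\alpha}}.$$
Whenever $u_{n+j}\neq0$, the ratio $(n+j+1)/N$ lies in $[1,1+8/m]$, so its $\alpha$-th power differs from $1$ by at most $\eta_m=(1+8/m)^{\vert\alpha\vert}-1$. The bracket thus has modulus at most $b\eta_m$ for $j<m$, and at most $b\eta_m+b$ for $j\geq m$. Therefore
$$\sup_{\vert z\vert\leq\rho}\vert T_{\alpha}^nB_N-P\vert\leq b\eta_m\sum_{j\geq0}\frac{\rho^j}{(j+1)^{\alpha}}+b\sum_{j\geq m}\frac{\rho^j}{(j+1)^{\alpha}}.$$
The right-hand side does not involve $N$ or $n$, and tends to $0$ as $m\rightarrow\infty$. We now fix $m$ so large that it is less than $\delta$, and that $A\leq\varepsilon$ if $\alpha_c>0$. Then $T_{\alpha}^nB_N\in U$ for at least $\ell$ integers $n\in[N,N')$.

\smallskip
\noindent\textit{Density of the visits.} By (\ref{sizes}),
$$(N')^{\gamma}\leq N^{\gamma}\cdot\frac{N'}{N}=N^{\gamma}+4m\ell N^{\gamma-1}\leq N^{\gamma}+8m.$$
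Lemma \ref{weights} then gives $\sigma_{N'}\leq2Ce^{8m}N^{1-\gamma}\beta_N$. So the quantity in (b) is at least
$$\frac{\ell\beta_N}{\sigma_{N'}}\geq\frac{1}{2Cm^2e^{8m}}=:c,$$
and $c$ does not depend on $N$.
\end{proof}

\subsection{Generic functions of optimal growth}
Let $\omega$ be the majorant in Theorem \ref{main}, that is,
$$\omega(r)=\left\{\begin{array}{ll}(1-r)^{\alpha-\alpha_c}&\hbox{in case (I)},\\ \varphi(r)(1-r)^{\alpha-\alpha_c}&\hbox{in case (II)},\\ 1&\hbox{in case (III)}.\end{array}\right.$$
In all cases $\omega\geq1$. The set
$$X=\{f\in H(\mathbb{D}):M_p(f,r)\leq\omega(r)\hbox{ for all }0<r<1\}$$
contains $0$ and is closed in $H(\mathbb{D})$. With the topology inherited from $H(\mathbb{D})$, it is therefore a non-empty completely metrizable space.

\begin{theorem}\label{generic}
The set $\mathcal{H}\cap X$ is residual in $X$. In particular it is not empty.
\end{theorem}

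\begin{proof}
Let $\mathcal{P}$ be the set of polynomials $g$ with $\inf_{0<r<1}(\omega(r)-M_p(g,r))>0$. This set is dense in $X$. Indeed, any $f\in X$ is the limit of $f_{\theta}(z)=\theta f(\theta z)$ as $\theta\rightarrow1^-$, and $M_p(f_{\theta},r)\leq\theta\omega(r)\leq\omega(r)-(1-\theta)$. The Taylor polynomials of $f_{\theta}$ converge to it uniformly on $\overline{\mathbb{D}}$, so they eventually belong to $\mathcal{P}$.

Fix a non-empty open set $U\subset H(\mathbb{D})$. We claim that, for a suitable $\varepsilon$, the polynomials of Proposition \ref{block} satisfy
\begin{equation}\label{stay}
\hbox{for each }g\in\mathcal{P},\qquad g+B_N\in X\quad\hbox{for all large }N.
\end{equation}
In case (III) any $\varepsilon$ will do, because (a) shows that $M_p(B_N,r)\rightarrow0$ uniformly in $r$. In cases (I) and (II), put $s=\alpha_c-\alpha\geq0$ and $D=\sup_{x>0}x^se^{-x}$, and take $\varepsilon=1/(2D)$. From (a) and $r^N\leq e^{-N(1-r)}$ we get
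$$M_p(B_N,r)\leq AD(1-r)^{-s}.$$
The right-hand side is at most $\omega(r)/2$ for $r$ near $1$: in case (I) because $A\leq\varepsilon$, and in case (II) because $\varphi(r)\rightarrow\infty$. Also $M_p(g,r)\leq\omega(r)/2$ for $r$ near $1$, since $\omega(r)\rightarrow\infty$ in both cases. Hence $M_p(g+B_N,r)\leq\omega(r)$ on an interval $(r_0,1)$ that does not depend on $N$. On $(0,r_0]$ the same inequality holds for large $N$, since $g\in\mathcal{P}$ and $B_N\rightarrow0$ uniformly on $\{\vert z\vert\leq r_0\}$. This proves (\ref{stay}).

With the constant $c=c(U)$ of Proposition \ref{block}, define for $k\in\mathbb{N}$
$$G(U,k)=\{f\in X:d_{N'}(\mathcal{N}(f,U))\geq c\hbox{ for some }N'\geq k\}.$$
This set is open in $X$, because membership is guaranteed by finitely many open conditions $T_{\alpha}^nf\in U$. It is also dense. Indeed, if $g\in\mathcal{P}$ and $N>\deg g$, then $T_{\alpha}^n(g+B_N)=T_{\alpha}^nB_N$ for all $n\geq N$. By (b) and (\ref{stay}), it follows that $g+B_N\in G(U,k)$ for large $N$, and $g+B_N\rightarrow g$.

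Now let $U$ run through a countable base of non-empty open subsets of $H(\mathbb{D})$, and $k$ through $\mathbb{N}$. By Baire's theorem, the intersection of the sets $G(U,k)$ is a dense $G_{\delta}$ subset of $X$. Each $f$ in this intersection satisfies $\overline{d}_{\beta^{\gamma}}(\mathcal{N}(f,U))\geq c(U)>0$ for every $U$ in the base, and so belongs to $\mathcal{H}$.
\end{proof}

Theorems \ref{lower} and \ref{generic} together prove Theorem \ref{main}.

\vskip5mm

\noindent\textbf{Concluding remark.} The choice of topology on $X$ matters. In case (I), every limit of polynomials for the norm $\sup_rM_p(f,r)/\omega(r)$ satisfies $M_p(f,r)=o(\omega(r))$, so by Theorem \ref{lower} none of these limits lies in $\mathcal{H}$. The customary category argument, carried out in a weighted Banach space where polynomials are dense, therefore cannot reach the optimal rate. Under locally uniform convergence the blocks $B_N$ do tend to $0$, and their weighted norms only have to be small.

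\end{document}
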